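# The tail of a one-dimensional wave is the tail of its potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the leading late-time term for $\psi_{tt}-\psi_{xx}+V\psi=0$ on the line, assuming only a bound on the size of $V$ at infinity. The admissible bounds range from $|x|^{-2}(\log|x|)^{-1-\varepsilon}$, through all powers $|x|^{-\alpha}$ with $\alpha>2$, to $e^{-|x|^\beta}$ with $\beta<1$. The potential may be rough or oscillating, and bound states and a zero resonance are allowed. For inverse powers we obtain the theorem of Costin and Huang with explicit coefficients, optimal weights and a power-saving remainder.

## 1. Previous results

Ching, Leung, Suen and Young [1] predicted that $V\sim|x|^{-\alpha}$ produces a tail $t^{-\alpha}$. Hod [2] gave formal predictions for more general potentials. Donninger and Schlag [3] proved the upper bound $t^{-\alpha}$ for $2<\alpha\le4$.

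The best result I know on the line is that of Costin and Huang [4]. They assume that $V$ is $m+2$ times differentiable, equals $c_\pm x^{-m}$ near $\pm\infty$ for an integer $m\ge3$, and has no bound state or zero resonance. They obtain leading terms $t^{-m}$ and $t^{-m-1}$ for the sine and cosine propagators. Their spatial weights have orders $m+2$ and $m+3$, and their relative remainders are $o(1)$. They also sketch extensions to finite sums of real powers and to symbol perturbations $O(|x|^{-m-\delta_1})$ with $\delta_1>3$.

Results in higher dimensions bear on the half-line problem through radial waves:

- Small potentials are treated in [5].
- Upper bounds at integer and fractional power rates are due to Tataru, Morgan, and Morgan–Wunsch [6].
- Leading terms, including asymptotics in the forward cone and power-saving remainders, are due to Angelopoulos–Aretakis–Gajic, Hintz, and Luk–Oh [7].

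The leading-term results in [4] and [7] assume power-type expansions of the coefficients, with derivative bounds. Theorems 1 and 2 below need no expansion, and for the sine propagator they need no derivatives. This account of the literature is from memory.

The proof borrows Simon's $A$-function equation [8] and the subexponential convolution algebras of Chover–Ney–Wainger, with a Kesten-type bound [9]. Wiener's lemma is applied to scattering data as in [10].

## 2. Results

Write $\langle x\rangle=1+|x|$. For a finite measure on $\mathbb R$, put $\hat\mu(z)=\int e^{-zt}d\mu(t)$ for $z\in i\mathbb R$.

### Weights and hypotheses

A *weight* is a continuous nonincreasing function $w:[0,\infty)\to(0,\infty)$ with $w(t+1)/w(t)\to1$, extended evenly to $\mathbb R$. It satisfies $w(t+a)/w(t)\to1$ locally uniformly in $a$, and $e^{-\varepsilon t}=o(w(t))$ for every $\varepsilon>0$.

A weight is *admissible* if there is a bounded nonincreasing $h$ with $\int_0^\infty\langle p\rangle h(p)\,dp<\infty$ and
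$$w(p)\,w(t-s)\le h(p)\,w(t)\qquad\text{for }0\le s\le\min(p,t/2).\tag{1}$$
Positive multiples of admissible weights are admissible. There are two main families.

- Every weight with $w(t/2)\le Cw(t)$ and $\int_0^\infty t\,w<\infty$ is admissible, with $h=Cw$. This includes $\langle t\rangle^{-\alpha}$ for $\alpha>2$ and $\langle t\rangle^{-2}\log^{-\beta}(e+t)$ for $\beta>1$.
- The weight $e^{-ct^\beta}$, with $c>0$ and $0<\beta<1$, is admissible with $h(p)=e^{-c(2-2^\beta)p^\beta}$. Indeed $t^\beta-(t-s)^\beta\le(2^\beta-1)s^\beta$ for $t\ge2s$.

Fix an admissible $w$ and $\gamma\in[0,1]$. Put
$$w_0=w,\qquad w_1=\langle t\rangle^{-\gamma}w,\qquad \bar w(t)=\int_{|t|}^\infty w,\qquad \bar{\bar w}(t)=\int_{|t|}^\infty\bar w .$$
These are weights, and $w=o(\bar w)$ because $\bar w(t)\ge k\,w(t+k)$ for every $k>0$.

Let $V\in L^1_{\rm loc}(\mathbb R)$ be real, and set
$$v_\pm(t)=\tfrac12V(\pm t/2).$$

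**(H₀)** $|v_\pm(t)|\le w(t)$ for large $t$.

**(H₁)** (H₀) holds, and for large $t$ the functions $v_\pm$ are $C^1$ with $|v_\pm'|\le Cw_1$.

Under (H$_j$), let $\theta_\pm=v_\pm^{(j)}/w_j$ for large $t$, and $\theta_\pm=0$ otherwise. A bounded function $\theta$ is *slowly oscillating* if $\sup_{|a|\le1}|\theta(t+a)-\theta(t)|\to0$ as $t\to+\infty$. This holds, for example, if $\theta$ has a limit.

### Standard facts

Under (H₀), $\int\langle x\rangle|V|<\infty$. We use the following facts about such potentials [11].

The operator $A=-\partial_x^2+V$ has finitely many eigenvalues $-\kappa_i^2<0$, with bounded real normalized eigenfunctions $\Phi_i$. Let $P_c$ project onto their orthogonal complement.

For $\Re z\ge0$, the equation $f''=(V+z^2)f$ has unique solutions $f_\pm=e^{\mp zx}m_\pm(x,z)$ with $m_\pm\to1$ as $x\to\pm\infty$. For $\pm x\ge-a$,
$$m_\pm=1+\int_0^\infty B_\pm(x,t)e^{-zt}dt,\qquad |B_\pm(x,t)|\le C_a\int_{\pm x+t/2}^\infty|V(\pm r)|\,dr.\tag{2}$$

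Let $[f,g]=fg'-f'g$ and $W(z)=[f_+,f_-]$. The zeros of $W$ in $\Re z\ge0$ are the $\kappa_i$ and possibly $0$. The kernel of $(A+z^2)^{-1}$ is symmetric and equals
$$G(z;x,y)=f_+(x,z)f_-(y,z)/W(z)\qquad(x\ge y).$$
Put $u_\pm=f_\pm(\cdot,0)$, which are $O(\langle x\rangle)$, and $W_0=W(0)$. A *zero resonance* means $W_0=0$.

### The theorems

Let $S(t,x,y)$, $t>0$, be the kernel of $A^{-1/2}\sin(t\sqrt A)P_c$. We write $\partial_tS$ for its derivative off the cone $t=|x-y|$. Estimates on derivatives and densities are understood almost everywhere.

Let $\lambda_x$ be the uniform probability measure on $[-\langle x\rangle,\langle x\rangle]$, and put
$$t_*=t-|x|-|y|,\qquad \mathcal E_j=\langle x\rangle\langle y\rangle\,(\lambda_x*\lambda_y*w_j)(t).$$

**Theorem 1.** Let $j\in\{0,1\}$. Assume (H$_j$) and $W_0\ne0$.

**(a)** $\partial_t^jS$ is bounded, and $|\partial_t^jS|\le C\mathcal E_j$ whenever $t_*$ exceeds a fixed constant.

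**(b)** There are $\rho_\pm^x\in L^1(\mathbb R)$ with $\hat\rho_\pm^x=f_\mp(x,z)/W(z)$. As $t\to\infty$, locally uniformly in $x,y$,
$$\partial_t^jS=-w_j(t)\Big(\sum_\pm(\rho_\pm^x*\rho_\pm^y*\theta_\pm)(t)+o(1)\Big).$$

**(c)** If $\theta_\pm$ are slowly oscillating, then as $t_*\to\infty$, uniformly in $x,y\in\mathbb R$,
$$\partial_t^jS=-\frac1{W_0^2}\sum_\pm u_\mp(x)u_\mp(y)\,(\lambda_x*\lambda_y*v_\pm^{(j)})(t)+o(\mathcal E_j).$$

**(d)** $S(t,x,y)=o(w(t))$ for all $x,y$ if and only if $\int_t^{t+a}v_\pm=o(w(t))$ for both signs and every $a>0$.

For fixed $x,y$ and $j=0$, part (c) reads
$$\boxed{S(t,x,y)=-\frac{V(t/2)\,u_-(x)u_-(y)+V(-t/2)\,u_+(x)u_+(y)}{2W_0^2}+o(w(t)).}$$
For example, $V\sim e^{-|x|^\beta}$ gives a tail of exact order $e^{-(t/2)^\beta}$.

Oscillation changes the spatial profile. If $V=x^{-\alpha}\cos 2kx$ near $+\infty$ and $V=0$ near $-\infty$, part (b) gives
$$S=-2^{\alpha-1}t^{-\alpha}\,\Re\frac{e^{ikt}f_-(x,ik)f_-(y,ik)}{W(ik)^2}+o(t^{-\alpha}).$$

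If $W_0=0$, there is a bounded real solution of $\phi''=V\phi$ with nonzero limits $\phi_\pm$ at $\pm\infty$. Normalize it by $\phi_+^2+\phi_-^2=1$.

**Theorem 2.** Assume (H₀) and $W_0=0$. Then $S$ and $\partial_tS$ are bounded, and for $t_*>0$,
$$|\partial_tS|\le C\bar w(t_*),\qquad |S-\phi(x)\phi(y)|\le C\bar{\bar w}(t_*).$$
Let $\Psi(t)=\sum_\pm\phi_\pm^2\int_t^\infty v_\pm$. As $t\to\infty$, locally uniformly in $x,y$,
$$\partial_tS=\phi(x)\phi(y)\Psi(t)+o(\bar w(t)),\qquad S=\phi(x)\phi(y)\Big(1-\int_t^\infty\Psi\Big)+o(\bar{\bar w}(t)).$$

**Corollary 3 (inverse powers).** Let $\alpha>2$ be real and $j\in\{0,1\}$. Suppose that $V=c_\pm|x|^{-\alpha}+U$ near $\pm\infty$, with $U^{(i)}=o(|x|^{-\alpha-i})$ for $0\le i\le j$, and with $U\in C^1$ there if $j=1$. Put $Q=\langle x\rangle\langle y\rangle/\langle t\rangle$.

**(i)** If $W_0\neq0$, let $K$ be the operator with kernel
$$K(x,y)=-2^{\alpha-1}W_0^{-2}\big(c_+u_-(x)u_-(y)+c_-u_+(x)u_+(y)\big).$$
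Then $|\partial_t^jS|\le CQ^{\alpha+j}$, and
$$\frac{\sin t\sqrt A}{\sqrt A}P_c\psi=\langle t\rangle^{-\alpha}(K\psi+R_1),\qquad |R_1|\le C\langle x\rangle^{\alpha}\|\langle y\rangle^\alpha\psi\|_1 .$$
If $j=1$, then also
$$\cos(t\sqrt A)P_c\psi=\langle t\rangle^{-\alpha-1}(-\alpha K\psi+R_0),\qquad |R_0|\le C\langle x\rangle^{\alpha+1}\big\|\langle y\rangle^{\alpha+1}(|\psi|+|\psi'|)\big\|_1 .$$
When these norms are finite, $R_0,R_1\to0$ locally uniformly in $x$.

**(ii)** Suppose in addition that $U^{(i)}=O(|x|^{-\alpha-i-\delta})$ for $0\le i\le j$, where $0<\delta\le1$ and $\delta<\alpha-2$. Then
$$|\partial_t^j(S-t^{-\alpha}K)|\le CQ^{\alpha+j+\delta}\qquad(t\ge1).$$

**(iii)** If $W_0=0$, then $|S-\phi(x)\phi(y)|\le CQ^{\alpha-2}$, and locally uniformly
$$S=\phi(x)\phi(y)\Big(1-\frac{2^{\alpha-1}(c_+\phi_+^2+c_-\phi_-^2)}{(\alpha-1)(\alpha-2)}\,t^{2-\alpha}\Big)+o(t^{2-\alpha}).$$

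**(iv)** In the bounds $|S|\le CQ^\alpha$ and $|S-\phi(x)\phi(y)|\le CQ^{\alpha-2}$, neither spatial exponent can be lowered.

### What is new

The main new results are the tail law for rough, oscillating and non-power potentials, the criterion in Theorem 1(d), and the resonant law in Theorem 2.

Corollary 3(i) contains the main theorem of [4] and lowers its weights from $m+2,\ m+3$ to $m,\ m+1$. For the potentials of that theorem, part (ii) improves the relative remainder from $o(1)$ to $O(t^{-1})$ if $m\ge4$, and to $O(t^{-1+\varepsilon})$ if $m=3$.

I make no claim about inverse-square potentials, or about leading terms for exponentially decaying ones.

## 3. A convolution algebra and its tail map

After doubling $h$, (1) gives, for $j=0,1$,
$$w(p)\,w_j(t-s)\le h(p)\,w_j(t)\qquad(0\le s\le\min(p,t/2)).\tag{3}$$
Taking $s=0$ shows that $w\le h$. Monotonicity and integrability give $h(p)=o(p^{-2})$, so
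$$\langle t\rangle w(t/2)^2\le\langle t\rangle h(t/2)w(t)=o(w_1(t)).\tag{4}$$
We will also use
$$\Delta(t;\eta,s)=\mathbf 1_{\{\eta+2s<t\}}\frac{w_j(t-s)}{w_j(t)}-1,$$
which tends to $0$ as $t\to\infty$, locally uniformly in $\eta,s$.

We identify finite measures with their transforms and often write convolution as a product. For a function $F(z)$, the corresponding measure or density is $\check F$.

Let $\|f\|_w=\operatorname{ess\,sup}|f|/w$, and let $\mathcal K$ be the compactly supported finite measures. Define
$$\mathcal L_0=\{f:\|f\|_w<\infty\},\qquad \mathcal L_1=\{f\in\mathcal L_0\text{ Lipschitz}:\|f'\|_{w_1}<\infty\},\qquad \mathcal A_j=\mathcal K+\mathcal L_j .$$

Let $\mathcal X$ be $L^\infty(\mathbb R)$ modulo the functions that tend to $0$ at $+\infty$. By dominated convergence, finite measures act on $\mathcal X$ by convolution, and
$$\nu\theta=\hat\nu(0)\,\theta\ \text{ in }\mathcal X\quad\text{if $\theta$ is slowly oscillating.}\tag{5}$$
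Define the *tail map* $\tau:\mathcal A_j\to\mathcal X$ by $\tau(\kappa+f)=f^{(j)}/w_j$ for $\kappa\in\mathcal K$, $f\in\mathcal L_j$.

Finally, let $\ell=1/(z+1)$, the transform of $e^{-t}\mathbf 1_{t>0}$. Then $\ell\in\mathcal A_j\cap\mathcal L_0$, $\tau\ell=0$ and $\ell^2\in\mathcal L_j$.

**Lemma 4.**

(i) $\mathcal A_j$ is an algebra, $\mathcal L_j$ is an ideal in it, and multiplication on $\mathcal L_j$ is bounded. Moreover
$$\tau(\mu\nu)=\mu\,\tau\nu+\nu\,\tau\mu .$$

(ii) Let $\mathcal I_j=\ell\mathcal A_j+\mathcal L_j$. If $f\in\mathcal I_j$ and $1+\hat f$ has no zero on $i\mathbb R$, then $(1+f)^{-1}\in1+\mathcal I_j$, and its tail is $-(1+f)^{-2}\tau f$.

*Proof.* It suffices to estimate at $t\ge0$, since negative $t$ follows by reflection.

(i) Put $H(f,g)(t)=\int_{s<t/2}f(s)g(t-s)\,ds$. Then $f*g=H(f,g)+H(g,f)$. For $f,g\in\mathcal L_1$,
$$(f*g)'=H(f,g')+H(g,f')+f(t/2)g(t/2).\tag{6}$$
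For all $s<t/2$ we have $w(s)w_j(t-s)\le h(|s|)w_j(t)$. This is (3) if $s\ge0$, and follows from monotonicity if $s<0$. Hence $|H(f,g)|\le C\|f\|_w\|g\|_{w_j}w_j$. By dominated convergence,
$$\Big|\frac{H(f,g)}{w_j}-f*\frac g{w_j}\Big|(t)\le\|g\|_{w_j}\int|f(s)\Delta(t;0,s)|\,ds\longrightarrow0.\tag{7}$$
Together with (4), this proves the claims for two factors in $\mathcal L_j$. For a factor in $\mathcal K$, use $w_j(t-s)/w_j(t)\to1$ uniformly on its support.

(ii) The set $\mathcal I_j\subset L^1$ is an ideal of $\mathcal A_j$, and the product of two of its elements lies in $\mathcal L_j$. By Wiener's lemma, $(1+f)^{-1}\in1+L^1$. Approximating in $L^1$, choose $g_0\in C_c^\infty$ so that
$$g_1=1-(1+f)(1+g_0)\in\mathcal I_j$$
has $\|g_1\|_1<1/2$. Then $k=g_1^2\in\mathcal L_j$ and $\|k\|_1<1/4$.

We claim that for $g\in\mathcal L_j$,
$$\|kg\|_w\le\tfrac12\|g\|_w+C\|g\|_1,\qquad\text{and, if }j=1,\quad\|(kg)'\|_{w_1}\le\tfrac12\|g'\|_{w_1}+C\|g\|_w.\tag{8}$$
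By (7) there is $t_0$, independent of $g$, such that $|H(k,g^{(i)})|\le\frac13\|g^{(i)}\|_{w_i}w_i$ for $t\ge t_0$ and $i\le j$. Splitting the integral at $|s|=M$ gives
$$\frac{|H(g,k)|}{w}\le\|k\|_w\Big(\frac{h(0)}{w(M)}\|g\|_1+2\|g\|_w\int_M^\infty h\Big).$$
For large $M$, the coefficient of $\|g\|_w$ here is below $1/6$. The remaining terms in (6) are $O(\|g\|_ww_1)$. For $t\le t_0$, use $|(kg)^{(i)}|\le\|k^{(i)}\|_\infty\|g\|_1$. This proves (8).

Taking $g=k^n$ in (8) shows that $\sum_{n\ge1}k^n$ converges absolutely in $\mathcal L_j$. Therefore
$$(1+f)^{-1}=(1+g_0)(1+g_1)\sum_{n\ge0}k^n\in1+\mathcal I_j.$$
The formula for its tail follows from the Leibniz rule. ∎

For $j=0$ the proof used only $\int h<\infty$, and $\mathcal I_0=\mathcal L_0$. Integrating (1) in $p$ and $t$ shows that $\bar w$ satisfies (1) with the integrable function $\int_p^\infty h$ in place of $h$. So the case $j=0$ also applies to $\bar w$. We denote the resulting objects by $\bar{\mathcal L},\bar{\mathcal A},\bar\tau$. Since $w=o(\bar w)$, we have $\mathcal A_0\subset\ker\bar\tau$.

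## 4. The logarithmic derivative of the Jost solution

The kernels in (2) are in general only $O(\bar w)$. The key point is that the logarithmic derivative of $m_\pm$ has the smaller tail $O(w)$.

Fix $R\ge1$ so that the hypotheses hold for $t\ge2R$ and $\int_{2R}^\infty p\,h(p)\,dp\le1/8$. Put
$$n_\pm=m_\pm(\pm R,z),\qquad q_\pm=\mp m_\pm'(\pm R,z)/n_\pm .$$

**Lemma 5.** The functions $n_\pm$ and $1/n_\pm$ are bounded on $\Re z\ge0$ and belong to $1+\bar{\mathcal L}$. Moreover $q_\pm\in\mathcal A_j$, $\check q_\pm$ is supported in $[0,\infty)$, and
$$\tau q_\pm=e^{2zR}n_\pm^{-2}\,\theta_\pm .\tag{9}$$

*Proof.* By reflection it suffices to treat the sign $+$, which we drop.

*Step 1: construction.* For Borel functions on $\{2R\le\xi\le t\}$ define
$$\mathcal B(b,c)(\xi,t)=\int_\xi^t\int_0^{(t-\eta)/2}b(\eta,\eta+s)\,c(\eta,t-s)\,ds\,d\eta .$$
Use the norms $\|c\|_{w_j}=\sup|c(\xi,t)|/w_j(t)$. By (3) with $p=\eta+s$,
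$$\|\mathcal B(b,c)\|_{w_j}\le\tfrac18\|b\|_w\|c\|_{w_j}.$$
Thus $b\mapsto v(t)-\mathcal B(b,b)$ is a contraction of the ball $\|b\|_w\le2$. Let $b$ be its fixed point.

If $j=1$, the Picard iterates starting from $b_0=v$ satisfy
$$\partial_tb_{k+1}=v'-\frac12\int_\xi^tb_k\big(\eta,\tfrac{t+\eta}2\big)^2d\eta-\mathcal B(b_k,\partial_tb_k).$$
The middle term is at most $2t\,w(t/2)^2$ in modulus. By (4), $\|\partial_tb_{k+1}\|_{w_1}\le C+\frac14\|\partial_tb_k\|_{w_1}$, so these norms are bounded. Subtracting consecutive equations gives
$$\|\partial_t(b_{k+1}-b_k)\|_{w_1}\le C\|b_k-b_{k-1}\|_w+\tfrac14\|\partial_t(b_k-b_{k-1})\|_{w_1},$$
so the derivatives converge. For either value of $j$ we obtain $\|\partial_t^jb\|_{w_j}<\infty$ and
$$\partial_t^jb+\mathcal B(b,\partial_t^jb)=v^{(j)}+O\big(j\,t\,w(t/2)^2\big).\tag{10}$$

*Step 2: identification.* Let $a_\xi(s)=b(\xi,\xi+s)\mathbf 1_{s\ge0}$. Then $\int_{2R}^\infty\|a_\eta\|_1d\eta\le1/4$, and
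$$\mathcal B(b,b)(\xi,t)=\frac12\int_\xi^t(a_\eta*a_\eta)(t-\eta)\,d\eta.$$
Taking Laplace transforms gives, for $\Re z\ge0$,
$$\hat a_\xi=\int_\xi^\infty e^{-z(\eta-\xi)}\big(v(\eta)-\tfrac12\hat a_\eta^2\big)\,d\eta .$$
Hence $g(x)=\hat a_{2x}$ solves $g'=2zg+g^2-V$. It follows that $\exp(-zx+\int_x^\infty g)$ solves $f''=(V+z^2)f$, and by uniqueness it equals $f_+$. Therefore
$$q=\hat a_{2R},\qquad n=\exp\Big(\frac12\int_{2R}^\infty\hat a_\eta\,d\eta\Big).$$
With (2), and Lemma 4(ii) for $\bar w$, this proves everything except (9).

*Step 3: the tail.* On bounded Borel functions on $[2R,\infty)\times\mathbb R$, the operator
$$(\mathcal Tc)(\xi,\cdot)=\int_\xi^\infty a_\eta*c(\eta,\cdot)\,d\eta$$
has norm at most $1/4$. Let $c=\partial_t^jb/w_j(t)$ for $t\ge\xi$, and $c=0$ otherwise. Define the bounded function $\epsilon=c+\mathcal Tc-\theta$. By (10), for large $t\ge\xi$,
$$|\epsilon(\xi,t)|\le C\int_{2R}^\infty\!\!\int_0^\infty w(\eta+s)\,|\Delta(t;\eta,s)|\,ds\,d\eta+Cj\,\frac{t\,w(t/2)^2}{w_1(t)}.\tag{11}$$
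By (3), the integrand is at most $2h(\eta+s)$. So $\epsilon(\xi,t)\to0$ as $t\to\infty$, for each $\xi$.

The convolution exponentials $\nu_\xi=\exp(-\int_\xi^\infty a_\eta\,d\eta)$ satisfy $\nu_\xi+\int_\xi^\infty a_\eta\nu_\eta\,d\eta=1$. Hence $c^*(\xi,\cdot)=\nu_\xi*\theta$ solves $c^*+\mathcal Tc^*=\theta$, and
$$c-c^*=\sum_{k\ge0}(-\mathcal T)^k\epsilon.\tag{12}$$
The series converges uniformly. By dominated convergence, each term tends to $0$ as $t\to\infty$ for each $\xi$. Now take $\xi=2R$. Since $\hat\nu_{2R}=n^{-2}$ and $a_{2R}(s)=b(2R,2R+s)$, we obtain (9). ∎

## 5. Dependence on the space variable

Let $\chi_\pm(x,z)$ and $\sigma_\pm(x,z)$ solve $f''=(V+z^2)f$, with Cauchy data $(1,\mp z)$ and $(0,\mp1)$ respectively at $x=\pm R$.

**Lemma 6.** Each of these four solutions is the transform of a measure $\mu^x$ supported in $[-L,L]$, where $L=|x\mp R|$, and $\|\mu^x\|\le C\langle x\rangle$.

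Let $\mu^x,\tilde\mu^y$ be any two of these families, and let $\omega$ be a weight. Put $\mathcal E=\langle x\rangle\langle y\rangle(\lambda_x*\lambda_y*\omega)(t)$.

(i) For large $t_*$, $(|\mu^x|*|\tilde\mu^y|*\omega)(t)\le C\mathcal E$.

(ii) If $g/\omega$ is bounded and slowly oscillating, then uniformly as $t_*\to\infty$,
$$(\mu^x*\tilde\mu^y*g)(t)=\mu^x(\mathbb R)\,\tilde\mu^y(\mathbb R)\,(\lambda_x*\lambda_y*g)(t)+o(\mathcal E).$$

*Proof.* Parametrize either side of the base point by the distance $L$, and let $\tilde V$ be the potential in this coordinate. The function $\sinh(zL)/z$ is the transform of $\frac12\mathbf 1_{[-L,L]}$. So the Volterra equation for the solution becomes
$$\mu_L=\mu_L^0+\frac12\int_0^L\tilde V(r)\,\mathbf 1_{[-(L-r),L-r]}*\mu_r\,dr .$$
Here $\mu^0_L$ is either a unit atom at an endpoint of $[-L,L]$, or $\pm\frac12\mathbf 1_{[-L,L]}$.

Iteration gives a solution supported in $[-L,L]$. Gronwall's inequality applied to $\|\mu_L\|/\langle L\rangle$ gives $\|\mu_L\|\le C\langle L\rangle$.

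The convolution under the integral has density at most $C\langle r\rangle$ in modulus. This density is constant on $|a|\le L-2r$. Consequently, apart from the possible atom, $\mu_L$ has a uniformly bounded density, whose oscillation on $|a|\le L-M$ is at most $C\int_{M/2}^\infty\langle r\rangle|\tilde V|$.

Let $I_x=[-\langle x\rangle,\langle x\rangle]$. For each $\varepsilon>0$ we can therefore write
$$\mu^x=\beta_x\mathbf 1_{I_x}+\mu'+\mu'',\qquad|\beta_x|\le C,\quad|\mu'|\le\varepsilon\mathbf 1_{I_x},\quad\|\mu''\|\le C_\varepsilon,\tag{13}$$
with $\mu''$ supported in $|a|\le|x|+R$.

Put $s=t-|x|\ge R$ and $J=2\langle x\rangle(\lambda_x*\omega)(t)=\int_{t-\langle x\rangle}^{t+\langle x\rangle}\omega$. Then
$$J\ge k\,\omega(s+k)\qquad\text{for }0<k\le\langle x\rangle.\tag{14}$$
Taking $\varepsilon=k=1$ gives $(|\mu^x|*\omega)(t)\le CJ+C\omega(s-R)\le CJ$. Applying this bound twice proves (i).

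For (ii), let $\nu^x=\mu^x-\mu^x(\mathbb R)\lambda_x$. The first term of (13) cancels in $\nu^x$, so
$$|\nu^x*g(t)|\le C\varepsilon J+C'_\varepsilon\,\omega(s-R).$$
Set $k=C'_\varepsilon/\varepsilon$. If $\langle x\rangle\ge k$, then by (14) the last term is at most $2\varepsilon J$ for large $s$. If $\langle x\rangle\le k$, then $\nu^x$ has mass zero, bounded norm and bounded support. Slow oscillation then gives $\nu^x*g=o(\omega(t))=o(J)$.

Thus $\nu^x*g=o(J)$ uniformly as $s\to\infty$. Now use
$$\mu^x\tilde\mu^y-\mu^x(\mathbb R)\tilde\mu^y(\mathbb R)\lambda_x\lambda_y=\tilde\mu^y\nu^x+\mu^x(\mathbb R)\lambda_x\tilde\nu^y$$
together with the one-variable bound from the proof of (i). ∎

## 6. The Wronskian and the wave kernel

Comparing Cauchy data at $\pm R$ gives
$$f_\pm=n_\pm F_\pm,\qquad F_\pm=e^{-zR}(\chi_\pm+q_\pm\sigma_\pm).$$
Put $D=[F_+,F_-]=W/(n_+n_-)$. The factors $n_\pm$, which carry the larger tail, cancel from the resolvent:
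$$G=F_+(x)F_-(y)/D\qquad(x\ge y).\tag{15}$$
This generalizes the cancellation of the factors $r_\pm(\varepsilon)$ in [4].

For any solution $g$ we have $[\sigma_+,g]=g(R)$ and $[g,\sigma_-]=g(-R)$. Also $[\chi_+,\chi_-]=(\chi_-'+z\chi_-)(R)$, and $(e^{-zx}(\chi_-'+z\chi_-))'=e^{-zx}V\chi_-$. Hence $D=2z+E$, where
$$E=\int_{-R}^Re^{-z(r+R)}V(r)\chi_-(r)\,dr+e^{-2zR}\big(q_+\chi_-(R)+q_-\chi_+(-R)+q_+q_-\sigma_-(R)\big).$$
So $E$ is a polynomial in $q_\pm$ with coefficients in $\mathcal K$. It belongs to $\mathcal A_j$, and $\check E$ is supported in $[0,\infty)$. Moreover
$$\tau E=\sum_\pm\frac{\partial D}{\partial q_\pm}\,\tau q_\pm,\qquad\frac{\partial D}{\partial q_\pm}=e^{-zR}F_\mp(\pm R).\tag{16}$$

**The nonresonant case.** The function $\ell D/2=1+\ell(E/2-1)$ has no zero on $i\mathbb R$. Lemma 4 gives
$$1/D\in\ell\mathcal A_j,\qquad\tau(1/D)=-D^{-2}\,\tau E,\qquad 2z/D=1-E/D\in1+\mathcal L_0.\tag{17}$$

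**The resonant case.** Now $E(0)=0$, so $E/z$ is the transform of $-\check E((t,\infty))\mathbf 1_{t\ge0}$. Thus
$$N:=D/(2z)\in1+\bar{\mathcal L},$$
and $N$ is continuous on $\Re z\ge0$.

We compute $N(0)$; the limit is classical [12]. As $z\downarrow0$, (2) gives
$$[f_+,\phi](R)=z^2\!\int_R^\infty\! f_+\phi=z(\phi_++o(1)),\qquad[\phi,f_-](R)=z^2\!\int_{-\infty}^R\!f_-\phi=z(\phi_-+o(1)).$$
Insert these into $\phi W=f_-[f_+,\phi]+f_+[\phi,f_-]$ at $x=R$. Since $u_\pm=\phi/\phi_\pm$ and $\phi(\pm R)=\phi_\pm n_\pm(0)\neq0$,
$$\frac Wz\to\frac{\phi_+}{\phi_-}+\frac{\phi_-}{\phi_+}=\frac1{\phi_+\phi_-}.$$
Therefore
$$2N(0)=\frac1{\phi(R)\phi(-R)},\qquad(zG)|_{z=0}=\phi(x)\phi(y).\tag{18}$$
In particular $N$ has no zero on $i\mathbb R$, and Lemma 4 gives $1/N\in1+\bar{\mathcal L}$.

In both cases, $T:=2z/W$ belongs to $1+\bar{\mathcal L}$. Since $D=2z+O(1)$, $T$ is also bounded and continuous on some strip $0\le\Re z\le\varepsilon$.

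**Lemma 7.** Under (H₀), $zG$ is the transform of $\frac12\delta_{|x-y|}+\Gamma(t,x,y)\,dt$, where
$$|\Gamma|\le C\bar w(t-|x-y|)+C\bar w(t_*).\tag{19}$$
For $t>0$,
$$S=\tfrac12\mathbf 1_{t\ge|x-y|}+\int_{-\infty}^t\Gamma(s,x,y)\,ds+\sum_i\frac{e^{-\kappa_it}}{2\kappa_i}\Phi_i(x)\Phi_i(y),\tag{20}$$
$$\cos(t\sqrt A)P_c\psi(x)=\tfrac12\big(\psi(x+t)+\psi(x-t)\big)+\int\partial_tS(t,x,y)\psi(y)\,dy.\tag{21}$$
In particular, $S$ and $\partial_tS$ are bounded.

*Proof.* By (2), $m_\pm(x,\cdot)-1$ is bounded in $\bar{\mathcal L}$ for $\pm x\ge-R$. If $x\ge0\ge y$, then $2zG=e^{-z(x-y)}T\,m_+(x)m_-(y)$, and (19) follows.

Suppose $x\ge y\ge0$. For $z\in i\mathbb R\setminus\{0\}$, the solution $Tf_-(\cdot,z)-f_+(\cdot,-z)$ has zero Wronskian with $f_+(\cdot,z)$. It therefore equals $r(z)f_+(\cdot,z)$. Evaluating at $R$ gives
$$r=e^{2zR}\big(Tm_-(R,z)-m_+(R,-z)\big)/n_+\in\bar{\mathcal L}.$$
Then (19) follows from
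$$2zG=e^{-z(x-y)}m_+(x,z)m_+(y,-z)+e^{-z(x+y)}\,r\,m_+(x,z)m_+(y,z).$$
The remaining positions of $x,y$ follow by symmetry and reflection.

Next, pair $\mathbf 1_{t>0}\cos(t\sqrt A)P_c$ with test functions in $x$ and $y$. The result is bounded in $t$. By the spectral theorem, its Laplace transform is the pairing of the test functions with
$$zG-\sum_i\frac z{z^2-\kappa_i^2}\Phi_i(x)\Phi_i(y).$$
Because $T$ is bounded and continuous on a strip, we may let $\Re z\downarrow0$ in the sense of tempered distributions. On $i\mathbb R$, the function $z/(z^2-\kappa^2)$ is the transform of $\frac12\operatorname{sgn}(t)e^{-\kappa|t|}$. This identifies the cosine kernel. Integrating it in $t$ gives (20), and (21) follows. ∎

## 7. Proof of Theorem 1

By symmetry we may assume $x\ge y$. By (15) and (17), $\check G$ is an integrable function. Its distributional derivative has transform $zG$, so $\check G$ equals the sum of the first two terms of (20).

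The last term of (20) decays exponentially, uniformly in $x,y$. It is negligible because $\mathcal E_j\ge w_j(t)/2$ for $t_*\ge2$. It therefore suffices to study $\check G$.

Expanding (15) gives
$$G=\sum_{k=1}^4\mu_k^x\,\tilde\mu_k^y\,Z_k,\qquad(Z_1,\dots,Z_4)=\frac{e^{-2zR}}D\,(1,\ q_+,\ q_-,\ q_+q_-).\tag{22}$$
The measures $\mu_k^x,\tilde\mu_k^y$ are those of Lemma 6. The $Z_k\in\mathcal A_j$ do not depend on $x,y$. At time $t$, only the values of $\check Z_k$ at times $\ge t_*-2R$ enter (22).

**(a)** Boundedness is part of Lemma 7. For large times $|\check Z_k^{(j)}|\le Cw_j$, so Lemma 6(i) gives the second bound.

**(b)** We have $f_\mp(x)/W=F_\mp(x)/(n_\pm D)$. By (17) this is $\ell$ times the transform of a finite measure, so $\rho^x_\pm\in L^1$.

The Leibniz rule, together with (9), (16) and (17), gives
$$\tau Z_k=\sum_\pm\nu_k^\pm\theta_\pm,\qquad\nu_k^\pm=e^{2zR}n_\pm^{-2}\,\frac{\partial Z_k}{\partial q_\pm}\in\bar{\mathcal A}.\tag{23}$$
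Comparing Cauchy data at $R$ shows that $D\sigma_+=F_-(R)F_+-e^{-zR}F_-$. Hence
$$\frac{\partial G}{\partial q_+}=\frac{e^{-zR}F_-(y)}{D^2}\big(D\sigma_+(x)-F_-(R)F_+(x)\big)=-e^{-2zR}\frac{F_-(x)F_-(y)}{D^2}.$$
In the same way, $\partial G/\partial q_-=-e^{-2zR}F_+(x)F_+(y)/D^2$. Therefore
$$\sum_k\mu_k^x\,\tilde\mu_k^y\,\nu_k^\pm=-\rho_\pm^x\rho_\pm^y.\tag{24}$$
Applying $\tau$ to (22) now proves (b). The convergence is locally uniform because $\mu_k^x$ and $\tilde\mu_k^y$ have locally bounded norms and supports.

**(c)** By (5) and (23),
$$\check Z_k^{(j)}=\sum_\pm\nu_k^\pm(\mathbb R)\,v_\pm^{(j)}+o(w_j).$$
Insert this into (22). Apply Lemma 6(ii) to the main terms and Lemma 6(i) to the error. By (24) at $z=0$, the coefficient of $\lambda_x*\lambda_y*v_\pm^{(j)}$ is $-u_\mp(x)u_\mp(y)/W_0^2$.

**(d)** Take $j=0$. Indicators of intervals span a dense subspace of $L^1$. So the condition on $v_\pm$ says exactly that $\theta_\pm(t+\cdot)\to0$ weak-\* in $L^\infty$. By (b), this implies $S=o(w)$.

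Conversely, suppose $S=o(w)$ for all $x,y$. Let $(\Theta_+,\Theta_-)$ be a weak-\* limit of $(\theta_+(t_n+\cdot),\theta_-(t_n+\cdot))$ along some $t_n\to\infty$. By (b),
$$\rho_+^x\rho_+^y\Theta_++\rho_-^x\rho_-^y\Theta_-=0\qquad\text{for all }x,y.$$
Convolve with $\rho_-^{x'}$ and antisymmetrize in $x,x'$. This gives
$$(\rho_+^x\rho_-^{x'}-\rho_+^{x'}\rho_-^x)\,\rho_+^y\,\Theta_+=0 .$$
For each $z\in i\mathbb R$, the solutions $f_\pm(\cdot,z)$ are linearly independent. So $x,x',y$ can be chosen to make the transform of the factor in front of $\Theta_+$ nonzero at $z$.

Thus the transforms of the closed ideal $\{g\in L^1:g*\Theta_+=0\}$ have no common zero. By Wiener's Tauberian theorem this ideal is all of $L^1$, so $\Theta_+=0$. Likewise $\Theta_-=0$. Weak-\* sequential compactness finishes the proof. ∎

## 8. Proof of Theorem 2

By (18) and (20), $S\to\phi(x)\phi(y)$ as $t\to\infty$. Since $t-|x-y|\ge t_*$, the global bounds follow from (19) and integration from $t$ to $\infty$.

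For the asymptotics, take $j=0$. By (9) and (16),
$$\tau E=\sum_\pm\nu_\pm\theta_\pm,\qquad\nu_\pm=e^{zR}F_\mp(\pm R)\,n_\pm^{-2}.$$
By (18), the total masses are
$$\nu_\pm(\mathbb R)=\frac{\phi(\pm R)}{\phi(\mp R)}\cdot\frac{\phi_\pm^2}{\phi(\pm R)^2}=2N(0)\phi_\pm^2 .$$

For any finite measure $\nu$ and bounded $\theta$,
$$\int_t^\infty w\cdot(\nu*\theta)=\nu(\mathbb R)\int_t^\infty w\,\theta+o(\bar w(t)).$$
For $\nu=\delta_a$ this follows from $w(s+a)/w(s)\to1$ and $w=o(\bar w)$. The error is at most $2\|\theta\|_\infty\bar w(t)$ for every $a$, so dominated convergence gives the general case.

It follows that $\check E((t,\infty))=2N(0)\Psi(t)+o(\bar w(t))$. Equivalently,
$$\bar\tau N=-N(0)\,\Psi/\bar w .$$
The function $\Psi/\bar w$ is bounded at infinity, and its derivative is $O(w/\bar w)=o(1)$. So it is slowly oscillating.

Now $zG=F_+(x)F_-(y)/(2N)$, and $F_\pm\in\mathcal A_0\subset\ker\bar\tau$. Lemma 4, (5) and (18) give
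$$\bar\tau(zG)=-\frac{zG}N\,\bar\tau N=\phi(x)\phi(y)\,\Psi/\bar w .$$
This is the formula for $\partial_tS$. It is locally uniform by the expansion (22), with $1/(2N)$ in place of $1/D$. Integrating from $t$ to $\infty$ gives the formula for $S$. ∎

## 9. Proof of Corollary 3

Take $w=C\langle t\rangle^{-\alpha}$ and $\gamma=1$. Then $v_\pm=(2^{\alpha-1}c_\pm+o(1))t^{-\alpha}$, and $\theta_\pm$ have limits.

For a large fixed $t_0$, call $\{t\ge t_0,\ |x|+|y|\le t/2\}$ the *inner region*. Outside it, $Q$ is bounded below by a positive constant.

**(i)** In the inner region, Theorem 1(a) gives $|\partial_t^jS|\le C\langle x\rangle\langle y\rangle t^{-\alpha-j}$. Outside it, $\partial_t^jS$ is bounded. Hence $|\partial_t^jS|\le CQ^{\alpha+j}$ everywhere.

Theorem 1(c) gives $t^{\alpha+j}\partial_t^jS\to(-\alpha)^jK$ locally uniformly. Also $|K|\le C\langle x\rangle\langle y\rangle$. Dominated convergence in $y$ now handles the sine propagator and the integral in (21).

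For the travelling terms in (21), note that $\langle y\rangle^{\alpha+1}\psi\in W^{1,1}$ is bounded and tends to $0$ at infinity, and that $\langle t\rangle\le\langle x\rangle\langle x\pm t\rangle$. For such data the solution is continuous by Duhamel's formula, so the estimates hold at every point.

**(ii)** Replace $\mathcal X$ by $\mathcal X_\delta$, the bounded functions modulo those that are $O(t^{-\delta})$ at $+\infty$. Measures with a finite moment of order $\delta$ act on $\mathcal X_\delta$, as one sees by splitting the convolution at $s=t/2$. These include all of $\bar{\mathcal A}$, because $\delta<\alpha-2$.

For $t\ge1$, $\eta\ge0$ and $s\in\mathbb R$,
$$|\Delta(t;\eta,s)|\le C\Big(\frac{\eta+|s|}t\Big)^\delta,\qquad\frac{t\,w(t/2)^2}{w_1(t)}\le Ct^{-\delta}.$$
So every error in the proof of Lemma 4(i) is $O(t^{-\delta})$, and the Leibniz rule holds in $\mathcal X_\delta$.

In Lemma 5, (11) and the boundedness of $\epsilon$ now give
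$$|\epsilon|\le C\Omega,\qquad\Omega(\xi,t)=\big(\xi/\max(\xi,t)\big)^\delta .$$
For $\eta\ge\xi\ge1$ and $s\ge0$ we have $\max(\xi,t)\le(1+s/\eta)\max(\eta,t-s)$. Hence $\Omega(\eta,t-s)\le(\eta+s)^\delta\,\Omega(\xi,t)$.

Choose $R$ so large that also $\int_{2R}^\infty p^{1+\delta}w(p)\,dp\le1/4$. Then $|g|\le\Omega$ implies $|\mathcal Tg|\le\Omega/2$. By (12), $|c-c^*|\le C\Omega$. Thus (9), and with it (23), holds in $\mathcal X_\delta$.

The $\theta_\pm$ are constant in $\mathcal X_\delta$. So, for some constants $\zeta_k$,
$$\check Z_k^{(j)}(t)=\zeta_kt^{-\alpha-j}+O(t^{-\alpha-j-\delta}).$$
Insert this into (22), and use the support and norm bounds of Lemma 6. In the inner region we get
$$|\partial_t^j(S-t^{-\alpha}K)|\le C(\langle x\rangle\langle y\rangle)^2\,t^{-\alpha-j-\delta}\le CQ^{\alpha+j+\delta},$$
where the leading coefficient is identified by (i). Outside the inner region, for $t\ge1$, the left side is at most $C(1+Q)\le CQ^{\alpha+j+\delta}$.

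**(iii)** Use the bound of Theorem 2 in the inner region and boundedness outside it. The asymptotic formula follows by integrating $v_\pm$ twice.

**(iv)** By (20), $S$ jumps by $1/2$ at $t=|x-y|$. A bound $C\langle t\rangle^{-p}\langle x\rangle^a\langle y\rangle^b$ for $S$, or for $S-\phi(x)\phi(y)$, therefore forces $\langle x-y\rangle^p\le4C\langle x\rangle^a\langle y\rangle^b$. Hence $a\ge p$ and $b\ge p$. ∎
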